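# Treemaps with Small Aspect Ratio and Few Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract**

A treemap draws a weighted tree as a nested partition of a square, with areas equal to the weights. De Berg, Speckmann and van der Weele showed that every tree has a treemap of aspect ratio at most 64 whose regions are orthoconvex and whose leaves are rectangles, L-shapes and S-shapes. Their theorem does not bound the number of vertices of the internal regions. We reduce the aspect ratio to less than 5, using the same shapes. We also determine how complex the regions must be. Every tree of depth $d$ has an orthoconvex treemap of aspect ratio less than $21/4$ in which leaves have at most 10 vertices and all regions have $O(\log d)$ vertices. The logarithmic bound is optimal for any constant aspect ratio, even with arbitrary polygons. Finally, we show that the optimal aspect ratio for single-level treemaps is exactly 3, and that deeper trees need strictly more if leaves are rectilinear and of bounded complexity.

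## 1. Introduction

Treemaps, introduced by Shneiderman [10], display a hierarchy by recursive subdivision. Every node of a weighted tree $\mathcal T$ receives a region whose area is its weight, and this region is divided among the children of the node. Such a picture is easy to read if its regions are neither elongated nor complicated. We therefore want regions with small aspect ratio and few vertices.

Rectangles are the simplest regions, and there are both heuristics [2, 5] and approximation algorithms [8] for keeping them close to square. Their aspect ratio, however, necessarily depends on the weights. Wattenberg's Jigsaw maps [12] reach aspect ratio 4 for suitable integer weights by following a space-filling curve, but their regions are not orthoconvex and even the leaves can have many vertices. Onak and Sidiropoulos [9] proposed convex polygons. For these the optimal aspect ratio is $\Theta(\mathrm{depth}(\mathcal T))$: the lower bound is due to De Berg, Onak and Sidiropoulos [3], and the upper bound to De Berg, Speckmann and van der Weele [4].

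The latter paper also removes the dependence on the depth. It shows that every tree has an *orthoconvex treemap* in which leaves are rectangles, L-shapes or S-shapes of aspect ratio at most 32, and internal nodes are orthoconvex polygons of aspect ratio at most 64 [4, Theorem 9]. For trees of depth 1 it obtains $2+2\sqrt3/3\approx3.15$ with rectangles and L-shapes [4, Theorem 12]. To our knowledge these bounds have not been improved. Related single-level problems have been studied for perimeter objectives [1] and, up to constant factors, in metric measure spaces [11].

Three questions remain. How small can the aspect ratio of an orthoconvex treemap be? Can the internal regions, like the leaves, have constant complexity? And are the S-shapes needed?

**Results and organization.** In Section 3 we construct orthoconvex treemaps of aspect ratio at most $729/146<5$, whose leaves are rectangles, L-shapes and S-shapes. From [4] we take the ideas of recursing on rectangles, of drawing a chain of nested nodes as staircases at a common corner, and of wrapping a dominant leaf around corner rectangles. The gain comes from a new splitting rule, under which every region that spans several subproblems nearly fills the rectangle being split.

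In Section 4 we modify the algorithm so that, for a tree of depth $d$, leaves have at most 10 vertices and internal regions have $O(\log d)$ vertices. The aspect ratio stays below $21/4$.

Section 5 contains lower bounds. We show that $\log_2(d+1)$ vertices can be necessary for any fixed bound on the aspect ratio, even if regions are arbitrary simple polygons. We also show that orthoconvex treemaps cannot do with rectangles and L-shapes as leaves. This settles the second and third questions.

For the first question, aspect ratio 3 is a simple lower bound. In Section 6 we attain it for single-level treemaps, using only rectangles and L-shapes. One might hope for 3 at every depth, but Section 5.3 disproves this for rectilinear leaves of bounded complexity. We do not determine the exact constant for arbitrary depth.

## 2. Preliminaries

We use the model of [4]. A rooted tree is *properly weighted* if all weights are positive, the root has weight 1, and the weight of an internal node is the total weight of its children. We write $|\nu|$ for the weight of a node $\nu$, and $|P|$ for the total weight of a list $P$ of nodes. A treemap assigns to each node $\nu$ a simple polygon $R(\nu)$ of area $|\nu|$. The root receives the unit square, and the regions of the children of $\nu$ partition $R(\nu)$. Polygons are closed, and partitions and differences ignore boundaries.

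The aspect ratio of a region is
$$\mathrm{asp}(R)=\max(\mathrm{width}(R),\mathrm{height}(R))^2/\mathrm{area}(R),$$
and that of a treemap is the maximum over its regions. A rectilinear polygon is *orthoconvex* if every axis-parallel line meets it in a connected set. An *L-shape* is a rectangle with a rectangle removed at one corner. An *S-shape* is a rectangle with two disjoint rectangles removed at opposite corners.

Let $K$ be a rectangle. A *lower staircase* of $K$ is a finite union of subrectangles that contain the lower-left corner of $K$. An *upper staircase* is defined in the same way with the upper-right corner. The complement of a lower staircase is an upper staircase, and a nonempty staircase has connected interior.

**Lemma 1.** *(a) If the difference of two nested lower staircases has connected interior, then it is an orthoconvex polygon.*

*(b) If $K$ has width $x$, then a lower staircase of area $a$ covers a length of at most $a/x$ of the right side of $K$. The same holds for an upper staircase and the left side.*

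PROOF. Each staircase is separated from its complement by an $xy$-monotone chain from the upper-left to the lower-right corner of $K$. The two chains in (a) do not cross. So the difference is bounded by two monotone subchains that meet only in their endpoints, and it is orthoconvex. For (b), a staircase that covers length $h$ of that side contains an $x\times h$ rectangle. □

For $\rho\ge9/2$ we define $\alpha(\rho)=\rho^2/(\rho-4/9)$.

**Lemma 2.** *Let $2/3\le x\le\rho$. A region of area more than $x-4/9$ inside an $x\times1$ rectangle has aspect ratio at most $\alpha(\rho)$.*

PROOF. If $x<1$, the aspect ratio is less than $9/2\le\alpha(\rho)$. Otherwise it is less than $x^2/(x-4/9)$. This function is convex on $[1,\rho]$, and its values at the endpoints are $9/5$ and $\alpha(\rho)$. □

## 3. Orthoconvex Treemaps with Aspect Ratio 5

We first turn $\mathcal T$ into a strictly binary tree $\mathcal T^*$, by contracting nodes with one child and replacing nodes with more than two children by binary subtrees. A treemap for $\mathcal T^*$ yields one for $\mathcal T$.

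Fix $\rho\ge9/2$. Our recursive algorithm solves *tasks*. A task consists of a rectangle $K$ with $\mathrm{asp}(K)\le\rho$ and a list $(X_1,\dots,X_m)$ of nodes of $\mathcal T^*$, called *entries*, with disjoint subtrees and total weight $\mathrm{area}(K)$. A *solution* partitions $K$ among the entries, and draws the subtree of each entry in its region with the correct areas, such that

(i) every region is an orthoconvex polygon of aspect ratio at most $\alpha(\rho)$;

(ii) for every $j$, the union $R(X_1)\cup\dots\cup R(X_j)$ is a lower staircase of $K$.

The initial task is the unit square with the root as its only entry. Both properties are preserved by scaling and by exchanging the coordinates. So we may assume that $K=[0,W]\times[0,1]$ with $1\le W\le\rho$, and we scale the weights accordingly.

**Splitting a task.** To *open* an entry is to replace it by its two children, in an order of our choice. A *split* repeatedly opens entries, cuts the resulting list into consecutive sublists, and partitions $K$ into one *piece* for each nonempty sublist. At most one piece is the final region of a single leaf. The other pieces are rectangles, and form subtasks with their sublists. A *column* is a rectangular piece of height 1, and columns are always placed from left to right in list order.

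Let $t=2/9$. Every rectangular piece will be a square or a column of width at least $t$, so its aspect ratio is at most $\rho$. Moreover, the following will be evident from the positions of the pieces:

($*$) The pieces preceding a given piece form a lower staircase of $K$. If the given piece is a subtask, this remains true after adding any lower staircase of that piece.

Suppose that the subtasks have been solved, in any way. By ($*$), property (ii) holds for the refined list, and hence for the original list. An opened node corresponds to a run of consecutive entries, so its region is the difference of two nested lower staircases. By Lemma 1(a), two things remain to be checked: opened nodes have connected interior, and opened nodes and the leaf piece have aspect ratio at most $\alpha(\rho)$. We distinguish four cases.

**Case (a): some prefix of the list has weight in $[t,W-t]$.** We give this prefix and the remaining suffix one column each. No node is opened.

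If Case (a) does not apply, then the list has the form $(P,N,S)$, where $N$ is a single entry and $P,S$ are possibly empty lists with $|P|,|S|<t$. We now descend from $N$. If $N$ is an internal node, let $Z$ be its heavier and $Y$ its lighter child, breaking ties arbitrarily. As long as $N$ is internal and $|Y|+|S|<t$, we open $N$ as $(Z,Y)$, prepend $Y$ to $S$, and continue with $N:=Z$. When the descent stops we still have $|P|,|S|<t$, and so
$$|N|>W-4/9\ge5/9.$$
Every node opened so far consists of $N$ and a prefix of $S$. By Lemma 2, these nodes and $N$ itself have aspect ratio at most $\alpha(\rho)$, however they are drawn in $K$.

**Case (b): $N$ is a leaf.** We give $P$ a square in the lower-left corner of $K$ and $S$ a square in the upper-right corner. Their sides are shorter than $\sqrt t<1/2$, so the remainder $R(N)$ is a rectangle, an L-shape or an S-shape. An opened node consists of $R(N)$ and a lower staircase of the square of $S$. These share a boundary segment, so the interior is connected.

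In the remaining cases $N$ is internal and $|Y|+|S|\ge t$. We open $N$ as $(Z,Y)$. We divide $K$ vertically into a left part $K_1$ for $(P,Z)$ and a column $K_2$ for $(Y,S)$. The region of $Z$ will be an upper staircase of $K_1$. The region of $N$, and of every node opened before it, consists of $R(Z)$ and a lower staircase of $K_2$ that contains $R(Y)$. All these regions have connected interior provided that $R(Z)$ and $R(Y)$ share a segment.

**Case (c): $|Y|\ge1/9$.** We make $K_1$ a column. Its width is at least $|Z|>5/18>t$. Since $|Z|\ge|Y|\ge1/9$ and $|Z|+|Y|>5/9$, we have
$$|Z|\,|Y|>\tfrac19\cdot\tfrac49=t^2>|P|\,|S|.$$
The inequality $|Z||Y|>|P||S|$ is equivalent to
$$\frac{|P|}{|P|+|Z|}+\frac{|S|}{|S|+|Y|}<1.$$
By Lemma 1(b), the regions of $P$ and $S$ therefore leave part of the common side of $K_1$ and $K_2$ uncovered. There $R(Z)$ and $R(Y)$ share a segment.

**Case (d): $|Y|<1/9$.** Now $K_1$ has width $x=W-|Y|-|S|>2/3$. We descend again, this time in the list $(P,Z)$ and moving lighter children to the front. That is, as long as the last entry is internal, we open it with its lighter child first, provided that the entries before the heavier child then weigh less than $t$. This ends with a list $(P',Z')$, where $|P'|<t$ and $Z'$ is a single entry.

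If $Z'$ is a leaf, we give $P'$ a square in the lower-left corner of $K_1$. The rest of $K_1$, a rectangle or an L-shape, becomes $R(Z')$.

Otherwise we open $Z'$ as $(Y',Z'')$, with $Y'$ the lighter child, and divide $K_1$ into columns for $(P',Y')$ and for $(Z'')$. The first has width at least $t$ because the descent stopped. The second has width
$$|Z''|\ge(x-|P'|)/2>(2/3-2/9)/2=t.$$

In both subcases, the nodes on the path from $Z$ to $Z'$ correspond to suffixes of the list of $K_1$. So they are upper staircases of $K_1$, and have connected interior. Their area exceeds $x-t$, so Lemma 2 bounds their aspect ratio. Finally, the last piece of $K_1$ contains the whole right side of $K_1$ and lies in $R(Z)$. Hence $R(Z)$ and $R(Y)$ share a segment.

We have proved the following lemma.

**Lemma 3.** *After a split, any solutions of the subtasks combine with the leaf piece, if there is one, into a solution of the task.*

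Every subtask contains fewer leaves than its parent task, so the recursion terminates. Each leaf is drawn in Case (b) or Case (d). Taking $\rho=9/2$ gives our first result.

**Theorem 4.** *Every properly weighted tree has an orthoconvex treemap of aspect ratio at most $729/146<5$ in which every leaf is a rectangle, an L-shape or an S-shape.*

## 4. Regions with Few Vertices

A region spanning several subtasks can gain vertices at every level of the recursion, and the recursion can be deep. We now schedule the splits so that the boundary of every region is fixed quickly. Throughout this section $\rho=19/4$ and $\tau=1/\rho=4/19$, and $\mathcal T$ has depth $d\ge2$.

A *gap* of a task is a position between two consecutive entries of its list. A gap is *resolved* once it lies between two pieces. The next lemma resolves any chosen gap at constant cost, although it may use many splits to do so.

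**Lemma 5.** *Given a task and one of its gaps $g$, we can refine the list and partition the rectangle into subtasks and leaf pieces such that*

1. *$g$ is resolved, and every leaf piece has at most 10 vertices;*
2. *any solutions of the subtasks combine with the leaf pieces into a solution of the task;*
3. *the union of the pieces preceding any given piece has $O(1)$ vertices, and so does the union of the pieces following it.*

PROOF. Rotating the rectangle $K$ by $\pi$ and reversing the list preserves (i) and (ii). So we may assume that the sublist $B$ after $g$ has at most half of the total weight. We maintain a *current* task, initially the given one, with list $(A,B)$ and rectangle $C$. The invariant is that $C$ contains the upper-right corner of $K$, and that $|A|\ge\tau h^2$, where $h$ is the shorter side of $C$.

Normalize $C$ to $[0,W]\times[0,1]$, so that $|A|\ge\tau$. If $|B|\ge\tau$, we give $A$ and $B$ one column each and stop. Both columns have aspect ratio at most $\rho$.

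Otherwise we split the current task as in Section 3. Since $|B|<t$, the list of the last piece has the form $(A',B)$. All other pieces are output, and the last piece is treated as follows.

- *It is a column of width $x\ge t$.* Then $|A'|>x-\tau\ge\tau\min(x,1)^2$. The second inequality is clear for $x\ge1$. On $[t,1]$ the function $x-\tau-\tau x^2$ is increasing, and its value at $t$ is $2/1539>0$. So the invariant holds, and the column becomes current.
- *It is the square of Case (b), and $|A'|\ge|B|$.* The invariant holds, and the square becomes current.
- *It is the square of Case (b), and $|A'|<|B|$.* We replace it by two squares and stop. The square for $B$ lies in the upper-right corner of $C$. The smaller square for $A'$, if $A'$ is nonempty, lies immediately to its left along the top side of $C$.

In the third case the two squares have total width less than $\sqrt{2t}=2/3$ and height less than $1/2$. They form an upper staircase that is disjoint from the square of $P$. Thus $R(N)$ is an orthoconvex polygon with at most 10 vertices, and ($*$) still holds. Any nonempty lower staircase of either square shares a segment with $R(N)$, so the argument of Case (b) applies unchanged.

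The current task loses leaves in every step, so the process stops, and at that point $g$ is resolved. The second claim follows by applying Lemma 3, or the argument just given, to each step. For the third claim, consider a piece created while $C$ was current. The pieces preceding it form $K\setminus C$ together with at most three pieces from the same step, and all of these have $O(1)$ vertices. The union of the pieces following it is the complement of this set and of the piece itself. □

**Choosing the gaps.** A node of the input tree $\mathcal T$ *crosses* a task if it has descendant leaves both inside and outside the task. Such a node is a proper ancestor of some entries, and these entries are consecutive. If this run of entries begins or ends at a gap, we call the gap *critical*.

**Lemma 6.** *A task has at most $2d$ critical gaps. A critical gap stays critical in subtasks until it is resolved.*

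PROOF. The lists of all pieces together form one global list, which changes only by opening entries. Hence the entries below a crossing node are consecutive in the global list. They include the first or the last entry of the task, so the node defines at most one critical gap. Each of these two entries has at most $d$ proper ancestors in $\mathcal T$.

If a critical gap is a gap of a subtask, then the entries on both sides of it belong to that subtask. The node defining the gap therefore crosses the subtask as well. □

Every task carries a set of gaps called *targets*, which is empty for the initial task. We process a task in one *round*, as follows. If it has no targets, all its critical gaps become targets. If it still has none, we perform an ordinary split. Otherwise we apply Lemma 5 to the median target. Each subtask inherits the targets that are gaps of its list, and we recurse on the subtasks. By Lemmas 3 and 5 this yields a solution whose leaves have at most 10 vertices.

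A subtask inherits at most half of the targets. So along any branch of the recursion, a set of targets is exhausted within $\ell=\lfloor\log_2(2d)\rfloor+1$ rounds. By Lemma 6, a critical gap becomes a target or is resolved within $\ell$ rounds, and it is resolved within $2\ell$ rounds.

Now let $\nu$ be a node of $\mathcal T$ with at least two descendant leaves. Consider the last task that contains all these leaves, and let $K$ be its rectangle. After its round, $\nu$ corresponds to a run of entries spread over at least two pieces. The region $R(\nu)$ is the difference of two lower staircases of $K$, one for each end of the run.

Each end of the run is an end of the list, lies between two pieces, or is a critical gap of a subtask. Follow it through the at most $2\ell+1$ rounds until it is resolved. Its staircase is the union, over these rounds, of the pieces that precede it. Each round contributes a set with $O(1)$ vertices, and these sets have disjoint interiors. Hence both staircases, and therefore $R(\nu)$, have $O(\ell)$ vertices. Since $\alpha(19/4)=3249/620<21/4$, we obtain the following.

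**Theorem 7.** *Every properly weighted tree of depth $d\ge2$ has an orthoconvex treemap of aspect ratio less than $21/4$ in which every leaf has at most 10 vertices and every internal node has $O(\log d)$ vertices.*

## 5. Lower Bounds

Our constructions use *caterpillars*. A caterpillar has nodes $\nu_0,\dots,\nu_m$ and leaves $\lambda_1,\dots,\lambda_m$. Its root is $\nu_0$, the children of $\nu_{i-1}$ are $\lambda_i$ and $\nu_i$, and $\nu_m$ is a leaf. We specify the weights of the $\lambda_i$, and $\nu_m$ takes the remaining weight.

### 5.1. The number of vertices

Roughly speaking, a fat leaf forces a feature of its own size in the region of its parent or of its sibling, and much smaller leaves cannot erase this feature. We arrange for features of many sizes to accumulate in one region. To detect them we use an additive invariant of polygons, in the spirit of Hadwiger and Glur [6].

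Fix $\alpha\ge1$ and an integer $k\ge1$. Let $n=2^k$ and $0<\varepsilon<(8\alpha nk^2)^{-2}$. We take a caterpillar with $m=n-1$. If $i$ is an odd multiple of $2^{k-j}$, where $1\le j\le k$, then $\lambda_i$ has *level* $j$ and weight $\varepsilon^j$.

Suppose that this tree has a treemap in which all leaves have aspect ratio at most $\alpha$ and all regions have fewer than $k$ vertices. The set $V$ of all vertices then has fewer than $2nk$ points. A leaf of level $j$ has diameter at most $D_j=\sqrt{2\alpha\varepsilon^j}$.

For $0\le j\le k$, join two points of $V$ if their distance is at most $D_{j+1}$, and call the connected components *$j$-clusters*. A $j$-cluster has diameter at most $\delta_j=2nkD_{j+1}$ and, for $j\ge1$, lies in a single $(j-1)$-cluster. All vertices of a leaf of level greater than $j$ lie in a single $j$-cluster.

Orient every polygon counterclockwise. For a polygon $R$, a cluster $C$ and a slope $\theta$, define
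$$q_\theta(R,C)=\#\{\text{edges of slope }\theta\text{ ending in }C\}-\#\{\text{edges of slope }\theta\text{ starting in }C\}.$$
Subdividing an edge does not change this number, and two opposite copies of an edge cancel. Hence
$$q_\theta(R(\nu_{i-1}),C)=q_\theta(R(\nu_i),C)+q_\theta(R(\lambda_i),C).\tag{1}$$
We call $C$ *charged* for $R$ if $q_\theta(R,C)\ne0$ for some $\theta$. A charged cluster contains a vertex of $R$. For $j\ge1$, a charged $(j-1)$-cluster contains a charged $j$-cluster. No $j$-cluster is charged for a leaf of level greater than $j$.

**Lemma 8.** *At least three $j$-clusters are charged for the region $R$ of a leaf of level $j$.*

PROOF. In every $j$-cluster that contains vertices of $R$, choose one of these vertices as representative. For a vertex $v$ of $R$, let $\bar v$ be the representative of its cluster, so that $\|\bar v-v\|\le\delta_j$.

Suppose that there are representatives $o$ and $z$, possibly equal, such that every charged cluster is represented by one of them. Put the origin at $o$. Then $R$ lies in the disk of radius $D_j$ around the origin.

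Fix a slope, and rotate the coordinates so that it is horizontal. Let $a_1b_1,\dots,a_rb_r$ be the oriented edges of this slope, and let $q$ be the value of $q_\theta$ for the cluster of $z$. For every function $f$ with $f(o)=0$ we have
$$\sum_{e=1}^r\bigl(f(\bar b_e)-f(\bar a_e)\bigr)=q\,f(z).$$
Take $f(x,y)=y$. Since $a_e$ and $b_e$ have the same $y$-coordinate, we get $|q\,y(z)|\le2r\delta_j$. Next take $f(x,y)=xy$. Then $|q\,f(z)|\le2r\delta_jD_j$. This function is $D_j$-Lipschitz on the disk, so
$$\Bigl|\sum_{e=1}^r\bigl(f(b_e)-f(a_e)\bigr)\Bigr|\le4r\delta_jD_j.$$
Each term in this sum is $-2$ times the signed area of the triangle $oa_eb_e$. Summing over all slopes gives
$$2\varepsilon^j=2\,\mathrm{area}(R)\le4k\delta_jD_j=16\alpha nk^2\varepsilon^{j+1/2},$$
which contradicts the choice of $\varepsilon$. □

Let $c_j(i)$ be the number of $j$-clusters charged for $R(\nu_i)$. Divide the indices $0,\dots,n-1$ into $2^j$ consecutive *$j$-blocks* of equal size. If $i-1$ and $i$ lie in the same $j$-block, then $\lambda_i$ has level greater than $j$. By (1), $c_j$ is therefore constant on every $j$-block.

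We claim that $c_j\ge j$ on some $j$-block. This is trivial for $j=0$. Consider a $(j-1)$-block with $c_{j-1}\ge j-1$, and let $i$ be the first index of its second half. Then $\lambda_i$ has level $j$. By Lemma 8 it has three charged $j$-clusters, and they all lie in one $(j-1)$-cluster. By (1), two of them are charged for the same one of $R(\nu_{i-1})$ and $R(\nu_i)$. For that region $c_j\ge c_{j-1}+1\ge j$, which proves the claim.

For $j=k$ we obtain a region with at least $k$ vertices, a contradiction. Thus the number of vertices in Theorem 7 is optimal up to a constant factor.

**Theorem 9.** *For every $\alpha\ge1$ and $k\ge1$ there is a properly weighted tree of depth $2^k-1$ with the following property. In every treemap by simple polygons whose leaves have aspect ratio at most $\alpha$, some region has at least $k$ vertices.*

### 5.2. L-shapes do not suffice

**Theorem 10.** *For every $\alpha$ there is a tree with four leaves that has no orthoconvex treemap of aspect ratio at most $\alpha$ in which all leaves are rectangles or L-shapes.*

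PROOF. Take a caterpillar with $m=3$, $|\lambda_1|=|\lambda_3|=\varepsilon^2$ and $|\lambda_2|=\varepsilon$, where $\varepsilon$ is sufficiently small. Suppose that such a treemap exists.

The regions of $\lambda_1,\lambda_2,\lambda_3$ have width and height at most $\sqrt{\alpha\varepsilon}$, so they cannot cover a side of the unit square. Hence $R(\nu_3)$ touches all four sides, and is the unit square minus a corner rectangle, say $Q=[0,a]\times[0,b]$. We have $a,b\le3\sqrt{\alpha\varepsilon}$ and $ab\ge\varepsilon$, so $a,b>2\varepsilon\sqrt\alpha$.

The regions of $\lambda_1$ and $\lambda_3$ have width and height at most $\varepsilon\sqrt\alpha$, so they cannot cover a side of $Q$. Hence $R(\lambda_2)$ is $Q$ minus a corner rectangle $Q'=R(\lambda_1)\cup R(\lambda_3)$, whose sides are shorter than $a$ and $b$.

Since $R(\nu_2)=R(\lambda_3)\cup R(\nu_3)$ is orthoconvex, $R(\lambda_3)$ touches the right side and the top side of $Q$. So $Q'$ lies at the corner $(a,b)$, in the interior of the unit square. Then $R(\lambda_1)$ is a hole in $R(\nu_1)$, a contradiction. □

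### 5.3. The aspect ratio

If the root has three children of weight $1/3$, then one of their regions contains two corners of the unit square, and its aspect ratio is at least 3. With simple leaves, a deeper tree forces more.

**Theorem 11.** *For every $k$ there are $\eta>0$ and a properly weighted tree such that every treemap whose leaves are rectilinear polygons with at most $k$ vertices has aspect ratio greater than $3+\eta$.*

PROOF. Let $m=8k+8$, $z_m=10^{-3}$, $z_{i-1}=z_i^3$ and $\eta=z_1/10$. The root has three children: two leaves of weight $1/3-\eta$, and a caterpillar $\nu_0$ of weight $1/3+2\eta$ with $|\lambda_i|=z_i$.

Suppose that the aspect ratio is at most $3+\eta$. Then $R(\lambda_i)$ has width and height less than $2\sqrt{z_i}$. The widths of $R(\lambda_1),\dots,R(\lambda_i)$ sum to less than $3\sqrt{z_i}$, and so do their heights. Note also that $3\sqrt{z_{i-1}}<z_i/2$.

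Since $(3+\eta)(1/3-\eta)<1$, the two leaves at the root contain at most one corner of the square each. So $R(\nu_0)$ contains two corners, and we may assume that it touches both the left and the right side. Let $f(x)$ be the length of its intersection with the vertical line at $x$. This function is determined by the two leaves at the root, so it takes at most $2k+1$ values outside a finite set of $x$-coordinates.

For $i\ge1$ we have
$$\mathrm{width}(R(\nu_i))^2\le(3+\eta)(1/3+2\eta-z_i)<1-2z_i,$$
so this width is less than $1-z_i$. Hence $R(\nu_i)$ avoids the strip of width $z_i/2$ along the left side or the one along the right side. By symmetry, there is a set $I$ of at least $4k+4$ indices $i$ for which it avoids the left strip, which we call $\Sigma_i$.

Let $i\in I$. Inside $\Sigma_i$, the region $R(\nu_0)$ is covered by $R(\lambda_1),\dots,R(\lambda_i)$, so $f<3\sqrt{z_i}$ there. The first $i-1$ of these regions are too narrow to span $\Sigma_i$, so $R(\lambda_i)$ meets $\Sigma_i$. It therefore lies to the left of $x=3\sqrt{z_i}$. Its area is $z_i$ and its width is less than $2\sqrt{z_i}$, so there is a non-exceptional $x_i<3\sqrt{z_i}$ with $f(x_i)>\sqrt{z_i}/2$.

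For $i<i'<i''$ in $I$, the line at $x_i$ lies in $\Sigma_{i'}$. Hence
$$f(x_i)<3\sqrt{z_{i'}}<\sqrt{z_{i''}}/2<f(x_{i''}).$$
Taking every second index of $I$ gives $2k+2$ distinct values of $f$, a contradiction. □

## 6. Single-level Treemaps

For trees of depth 1 we can match the lower bound of 3. The lower bound of about $3.13$ in [4] does not contradict this. It concerns only L-shapes that leave a rectangle in their container, and Case 4 below uses an L-shape of a different kind. Recursive partitions with non-rectangular zones have also been used to minimize perimeters [1].

We are given a rectangle $K$ of aspect ratio at most $5/2$, and weights $w_1\ge\dots\ge w_n$ whose sum is its area. We show by induction on $n$ that $K$ can be partitioned into rectangles and L-shapes that have these areas and aspect ratio at most 3. As before, let $K=[0,W]\times[0,1]$ with $1\le W\le5/2$. We apply the first of four cases that fits.

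**Case 1: $w_1>W-2/5$.** The other weights, if any, are drawn recursively in a square in a corner of $K$. The remaining region has aspect ratio less than $W^2/(W-2/5)$. This function is convex, and less than 3 at both $W=1$ and $W=5/2$.

**Case 2: $w_1\ge1/3$.** We draw $w_1$ as a column, which has aspect ratio at most 3. We recurse in the remaining column, which has width at least $2/5$.

**Case 3: some subset of the weights has its sum in $[2/5,W-2/5]$.** We give this subset and its complement one column each, and recurse.

**Case 4: otherwise.** Call a weight *large* if it exceeds $1/5$, and let $\delta$ be the sum of the other weights. Adding a weight that is not large to a subset with sum below $2/5$ gives a sum below $3/5\le W-2/5$. As Case 3 does not apply, the sum stays below $2/5$. Hence $\delta<2/5$, so $w_1$ is large. Since $w_1<1/3$, the same argument gives $w_1+\delta<2/5$.

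Any two large weights sum to more than $2/5$, and thus to more than $W-2/5$. Four large weights would sum to more than $2W-4/5>W$. With at most two, the total would be less than $2/5+1/3<1$. So there are exactly three, each less than $1/3$. It follows that
$$W<16/15,\qquad w_3>4/15,\qquad\delta>W-1\ge0.$$
Moreover, $3w_1\ge W-\delta\ge1-\delta$ and $w_1+\delta<2/5$ give $\delta<1/10$. Set
$$s=\sqrt\delta<1/3,\qquad h=\frac{w_1}{W-s},\qquad u=\frac{w_3}{1-h}.$$
From $(W-s^2)/3\le w_1<1/3$ we get $1/3<h<1/2$, and therefore $2/5<u<2/3<W-s$.

We draw the weights that are not large recursively in the square $[W-s,W]\times[0,s]$. The three large weights receive the regions
$$R_1=[0,W-s]\times[0,h],\qquad R_3=[0,u]\times[h,1],$$
$$R_2=\bigl([W-s,W]\times[s,h]\bigr)\cup\bigl([u,W]\times[h,1]\bigr).$$
It remains to bound their aspect ratios.

- The longer side of $R_1$ is $W-s$. Using $W-1<s^2$, we find
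$$3w_1-(W-s)^2\ge2s(W-s)-W(W-1)>\tfrac43s-\tfrac{16}{15}s^2>0.$$
- The L-shape $R_2$ has width $W-u<2/3$ and height $1-s>2/3$. Since $2w_2\ge W-\delta-w_1>2/3-s^2$, we have $3w_2>1-\tfrac32s^2>(1-s)^2$.
- Both sides of $R_3$ are shorter than $2/3$, so $\mathrm{asp}(R_3)<(4/9)/(4/15)=5/3$.

Together with the example at the start of Section 5.3, this proves the following.

**Theorem 12.** *Every properly weighted tree of depth 1 has a treemap of aspect ratio at most 3 that uses only rectangles and L-shapes. No smaller bound is possible, whatever shapes are allowed.*

Taking enclosing squares, we recover the theorem of Moon and Moser [7] that any finite family of squares of total area 3 can cover the unit square.

## 7. Conclusions and Open Problems

We have reduced the aspect ratio of orthoconvex treemaps from 64 to less than 5. We have also shown that $\Theta(\log d)$ vertices per region are necessary and sufficient for constant aspect ratio at depth $d$, and that the optimal aspect ratio at depth 1 is 3.

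The exact constant for arbitrary depth remains open. With rectangles, L-shapes and S-shapes as leaves, it is strictly greater than 3 and at most $729/146$. Our lower bound exceeds 3 only by a tiny amount, and we do not know whether 3 can be attained with orthoconvex leaves of unbounded complexity. It is also open whether Theorem 7 holds with leaves of at most 8 vertices. By Theorem 10, six vertices are not enough.
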